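\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\astk}{\mathord{*}}

\title{A characterization of power savings in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Zhu associated to each series-parallel graph patterns in the hypercube whose Tur\'an numbers save a power of the dimension. We prove that every connected edge pattern with a power saving is contained in one of these. This determines the graphs $H$ with $\ex(Q_n,H)=O(n^{1-\eps}2^n)$ for some $\eps>0$, and shows that all other graphs have $\ex(Q_n,H)=n^{1-o(1)}2^n$. We also show that the vertex pattern of a graph has a power saving only if the graph is series-parallel, and that the edge pattern of $K_4$ has positive Tur\'an density.
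\end{abstract}
\maketitle

\section{Introduction}
In the classical Tur\'an problem it is easy to say when the trivial bound can be improved by a power of $n$: a graph $H$ satisfies $\ex(K_n,H)=O(n^{2-\eps})$ for some $\eps>0$ exactly when it is bipartite. This paper answers the same question when the host graph is the $n$-dimensional hypercube $Q_n$.

For a graph $H$, let $\ex(Q_n,H)$ be the largest number of edges in an $H$-free subgraph of $Q_n$. Following Zhu \cite{Zhu}, we also consider patterns with a prescribed position in the cube. An \emph{embedding} $\psi\colon Q_d\to Q_n$ is an isomorphism onto a $d$-dimensional face; it may permute and reflect coordinates. For a \emph{vertex pattern} $X\subseteq V(Q_d)$, let $\ex(Q_n,X)$ be the largest size of a set of vertices containing no $\psi(X)$, and define $\ex(Q_n,Y)$ for an \emph{edge pattern} $Y\subseteq E(Q_d)$ in the same way. Divide each of these numbers by the trivial bound, which is $2^n$ for vertices and $e(Q_n)=n2^{n-1}$ for edges. We call the graph or pattern \emph{degenerate} if the quotient tends to $0$, and say that it \emph{has a power saving} if the quotient is $O(n^{-\eps})$ for some $\eps>0$.

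Power savings were proved for $C_8$ and the even cycles of length at least $12$ by Chung \cite{Chung} and F\"uredi and \"Ozkahya \cite{FO}, and for graphs with a partite representation by Conlon \cite{Conlon}. Axenovich \cite{Axen} found further degenerate graphs, and Zhu \cite{Zhu} then gave a common generalization. For a connected multigraph $G$, let $X(G)\subseteq 2^{E(G)}$ be the set of its spanning trees, viewed as a vertex pattern. If $e\in E(G)$ is not a loop or a bridge, let $Y(G,e)$ be the edge pattern in the cube $2^{E(G)\setminus\{e\}}$ formed by the pairs $\{S,S\cup\{a\}\}$ for which $S\cup\{e\}$ and $S\cup\{a\}$ are both spanning trees. Write $H(G,e)$ for the graph formed by these edges. A multigraph is \emph{series-parallel} if it has no $K_4$ minor.

\begin{thm}[Zhu \cite{Zhu}]\label{thm:zhu}
Let $G$ be a connected series-parallel multigraph. Then $X(G)$ has a power saving, and so does $Y(G,e)$ for every edge $e$ that is not a loop or a bridge.
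\end{thm}

Zhu asked whether every degenerate pattern is contained in one of these, and proved that this is so for patterns in the lowest and highest few layers of a cube. As the first open cases, he singled out $X(K_4)$ and $Y(K_4,e)$.

The known lower bounds are of two kinds. The first colors an edge by counting the ones on either side of its direction. Conder \cite{Conder} avoided $C_6$ in this way with three colors, and Alon, Radoi\v{c}i\'c, Sudakov, and Vondr\'ak \cite{ARSV} determined which graphs can be avoided with boundedly many colors. Closest to the present work, Axenovich, Martin, and Winter \cite{AMW} applied Conder's coloring in about $\log\log n$ orderings of the coordinates to show that $C_{10}$ has no power saving. The second kind uses linear algebra over finite fields. It was introduced by Ellis, Ivan, and Leader \cite{EIL}, and Grebennikov and Marciano \cite{GM} used it to show that $C_{10}$ is not even degenerate. See \cite{AP} for further examples and a recent account of the problem.

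Our main results say that, for graphs and for connected edge patterns, Theorem~\ref{thm:zhu} accounts for every power saving. Call $Y\subseteq E(Q_d)$ \emph{connected} if it is nonempty and forms a connected graph. Call it \emph{series-parallel} if some automorphism of $Q_d$ maps it into $Y(G,e)$ for a connected series-parallel $G$ with $d+1$ edges.

\begin{thm}\label{thm:graph}
A graph $H$ has a power saving if and only if each of its components is isomorphic to a subgraph of $H(G,e)$ for some series-parallel $G$. For every other graph $H$, there is a constant $C$ such that
\[\ex(Q_n,H)\geq \exp\bigl(-C(\log n)^{1-1/v(H)}\bigr)\,e(Q_n).\]
\end{thm}

\begin{thm}\label{thm:edge}
A connected pattern $Y\subseteq E(Q_d)$ has a power saving if and only if it is series-parallel. If it is not, there is a constant $C$ such that
\[\ex(Q_n,Y)\geq \exp\bigl(-C(\log n)^{1-1/d}\bigr)\,e(Q_n).\]
\end{thm}

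The connected subgraphs of the graphs $H(G,e)$ are called product-join-reducible in \cite[Section~4.2]{Zhu}, where they are also described without reference to spanning trees. Both lower bounds come from one edge coloring of $Q_n$ with $n^{o(1)}$ colors, in which \emph{every} small connected monochromatic pattern is series-parallel. The coloring reads binary strings at several resolutions and picks a suitable resolution by pigeonhole. We take this idea from the work of Conlon, Fox, Lee, and Sudakov \cite{CFLS} on the Erd\H{o}s--Gy\'arf\'as problem, which builds on a coloring of Mubayi \cite{Mubayi}.

For the patterns $X(G)$ and $Y(G,e)$ themselves, we have stronger bounds.

\begin{thm}\label{thm:k4v}
If $G$ is connected and has a $K_4$ minor, then $\ex(Q_n,X(G))\geq 2^n/(6\lceil\log_2 n\rceil)$. Hence $X(G)$ has a power saving if and only if $G$ is series-parallel.
\end{thm}

\begin{thm}\label{thm:k4e}
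If $G$ is $2$-connected and has a $K_4$ minor, then $\ex(Q_n,Y(G,e))\geq e(Q_n)/3$ for every edge $e$. Hence, for $2$-connected $G$, the pattern $Y(G,e)$ is degenerate if and only if $G$ is series-parallel.
\end{thm}

In particular $Y(K_4,e)$ is not degenerate, which settles one of Zhu's two test cases. We do not settle his general question. Our results leave open whether something can be degenerate without having a power saving, and they do not classify arbitrary vertex patterns or disconnected edge patterns.

We end the introduction with an example. Write an edge of $Q_5$ as a string with $\astk$ in its direction, and consider the tree
\[Y_9=\{\astk0011,\ \astk0110,\ 0\astk011,\ 0\astk101,\ 00\astk11,\ 001\astk1,\ 100\astk1,\ 0011\astk,\ 0101\astk\}.\]
Edges with the same direction have equally many ones before the $\astk$, so $Y_9$ satisfies the condition of \cite{ARSV} for being unavoidable in colorings with boundedly many colors. Nevertheless, the criterion in Corollary~\ref{cor:criterion} shows that $Y_9$ is not series-parallel, and so $\ex(Q_n,Y_9)=n^{1-o(1)}2^n$.

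\subsection*{Outline}
Section~\ref{sec:sp} gives a counting condition under which a connected pattern is series-parallel. Section~\ref{sec:main} constructs a coloring that enforces this condition and proves Theorems~\ref{thm:graph} and~\ref{thm:edge}. Section~\ref{sec:add} contains some consequences and the proofs of Theorems~\ref{thm:k4v} and~\ref{thm:k4e}, and Section~\ref{sec:conc} discusses what remains open.

\section{Structural Preliminaries}\label{sec:sp}
Throughout, $n\geq2$ and the vertices of $Q_n$ are the subsets of $[n]$. For $a\notin y$, we write $(y,a)$ for the edge joining $y$ to $y\cup\{a\}$ and call $a$ its \emph{direction}. An \emph{edge layer} consists of all edges $(y,a)$ with a given value of $|y|$. The set of directions used by a pattern $Y$ is denoted $A(Y)$. If $Y$ is connected, then all its vertices agree outside $A(Y)$.

A \emph{network} is a multigraph with two terminals, built from single edges by two operations. The \emph{parallel composition} of $N_1$ and $N_2$ identifies their first terminals and their second terminals. The \emph{series composition} identifies the second terminal of $N_1$ with the first terminal of $N_2$, and keeps the other two as terminals. If we join the terminals of a network $N$ by a new edge $e$, the result $N+e$ is a $2$-connected series-parallel multigraph \cite{Duffin}.

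Let $\cT(N)$ be the set of spanning trees of $N$, and let $\cF(N)$ be the set of spanning forests with two components, each containing one terminal. Then $Y(N+e,e)$ consists of the edges $(y,a)$ with $y\in\cF(N)$ and $y\cup\{a\}\in\cT(N)$. Suppose that $N$ is a composition of $N_1$ and $N_2$, and that $F_i\in\cF(N_i)$ and $T_i\in\cT(N_i)$. Then
\begin{align}
F_1\cup F_2&\in\cF(N), & T_1\cup F_2,\ F_1\cup T_2&\in\cT(N) &&\text{in the parallel case,}\label{eq:par}\\
F_1\cup T_2,\ T_1\cup F_2&\in\cF(N), & T_1\cup T_2&\in\cT(N) &&\text{in the series case.}\label{eq:ser}
\end{align}

\begin{defn}
Let $Y$ be a connected edge pattern. A nonempty set $W\subseteq A(Y)$ is \emph{flat} if $|y\cap W|$ takes the same value $k(W)$ for all $(y,a)\in Y$ with $a\in W$. We define \emph{decomposable} sets recursively: singletons are decomposable, and so is every flat set that is a disjoint union of two decomposable sets. The pattern $Y$ is \emph{decomposable} if $A(Y)$ is.
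\end{defn}

Singletons are flat, so every decomposable set is flat. For $W\subseteq A(Y)$, put
\[Y_W=\{(y\cap W,a):(y,a)\in Y,\ a\in W\}.\]

\begin{lem}\label{lem:two}
Let $Y$ be connected and let $W$ be flat. For every vertex $v$ of $Y$, the set $v\cap W$ is an endpoint of an edge of $Y_W$. In particular, $|v\cap W|\in\{k(W),k(W)+1\}$.
\end{lem}
\begin{proof}
Take a shortest path in $Y$ from $v$ to an endpoint $v'$ of an edge with direction in $W$. It uses no direction in $W$, so $v\cap W=v'\cap W$.
\end{proof}

\begin{lem}\label{lem:network}
If $Y\subseteq E(Q_d)$ is connected and decomposable, then $Y\subseteq Y(G,e)$ for a connected series-parallel $G$ with edge set $[d]\cup\{e\}$.
\end{lem}
\begin{proof}
We show by induction that for each decomposable $W$ there is a network $N$ with edge set $W$ and $Y_W\subseteq Y(N+e,e)$. If $|W|=1$, take a single edge.

Otherwise write $W=W_1\sqcup W_2$ with $W_1,W_2$ decomposable, and let $N_1,N_2$ be their networks. By Lemma~\ref{lem:two}, for every vertex $v$ of $Y$, the set $v\cap W_i$ either has size $k(W_i)$ and lies in $\cF(N_i)$, or has size $k(W_i)+1$ and lies in $\cT(N_i)$. Put $\eta=k(W)-k(W_1)-k(W_2)$. For any $(y,a)\in Y$ with $a\in W_1$, we have
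\[y\cap W_1\in\cF(N_1),\qquad (y\cup\{a\})\cap W_1\in\cT(N_1),\qquad |y\cap W_2|=k(W_2)+\eta.\]
Hence $\eta\in\{0,1\}$. If $\eta=0$, then $y\cap W_2\in\cF(N_2)$, and we let $N$ be the parallel composition of $N_1$ and $N_2$. If $\eta=1$, then $y\cap W_2\in\cT(N_2)$, and we let $N$ be their series composition. By \eqref{eq:par} or \eqref{eq:ser}, $(y\cap W,a)\in Y(N+e,e)$. The choice of $N$ depends only on $\eta$, so the same argument covers $a\in W_2$. This completes the induction.

Now take $W=A(Y)$. Each coordinate outside $W$ is constant on $Y$. Add it to $N+e$ as a loop if its value is $0$, and as a pendant edge if its value is $1$. The resulting multigraph is the required $G$.
\end{proof}

Our coloring will split sets into many parts at once. The next lemma refines such a splitting to a sequence of splittings into two parts.

\begin{lem}\label{lem:refine}
Let $Y$ be connected, let $U$ be flat, and let $U=U_1\sqcup\dots\sqcup U_m$ be a partition into nonempty sets. Put $\pi(v)=(|v\cap U_1|,\dots,|v\cap U_m|)$. Suppose that for each $s\in[m]$,
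\begin{equation}\label{eq:rigid}
\pi(y)\text{ is the same for all }(y,a)\in Y\text{ with }a\in U_s.
\end{equation}
Then each $U_s$ is flat. If each $U_s$ is decomposable, then so is $U$.
\end{lem}
\begin{proof}
The first claim is the $s$th coordinate of \eqref{eq:rigid}. For the second, view $\pi$ as a map from $Y$ to the grid $\ZZ^m$. It contracts every edge whose direction is outside $U$. By \eqref{eq:rigid}, it sends all edges with direction in $U_s$ onto a single grid edge $f_s$, parallel to the $s$th axis. Since $Y$ is connected, $f_1,\dots,f_m$ form a connected graph. Relabel the parts so that $f_1,\dots,f_r$ form a connected graph for every $r$, and let $W_r=U_1\cup\dots\cup U_r$.

The last $m-r$ coordinates are constant on the graph formed by $f_1,\dots,f_r$. So $|y\cap(U\setminus W_r)|$ is the same for all $(y,a)\in Y$ with $a\in W_r$. As $U$ is flat, it follows that $W_r$ is flat. Since $W_1=U_1$ and $W_r=W_{r-1}\sqcup U_r$, each $W_r$ is decomposable by induction, and $W_m=U$.
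\end{proof}

\section{Proof of Main Theorems}\label{sec:main}
Theorems~\ref{thm:graph} and~\ref{thm:edge} both follow from this coloring statement.

\begin{thm}\label{thm:color}
For each $d\geq2$, the edges of $Q_n$ can be colored with $\exp\bigl(O_d((\log n)^{1-1/d})\bigr)$ colors so that every connected monochromatic pattern $Y$ with $|A(Y)|\leq d$ is decomposable.
\end{thm}

We label the coordinates by binary strings and group the directions of $Y$ by common prefixes. To obtain \eqref{eq:rigid}, the color of $(y,a)$ has to record how $y$ is distributed among the groups near $a$. We cannot afford to record these counts exactly. However, two vertices of $Y$ differ in at most $d$ coordinates, so it is enough to record a hash that detects small differences.

\subsection{The coloring}
\begin{lem}\label{lem:hash}
For all $K$ and $d$, there is a map $h$ from $\ZZ^K$ to a set of size $(2K+1)^d$ such that $h(u)\neq h(u')$ whenever $0<\|u-u'\|_1\leq d$.
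\end{lem}
\begin{proof}
A vector of norm at most $d$ is a sum of $d$ vectors, each of which is zero or plus or minus a standard basis vector. So each point has fewer than $(2K+1)^d$ other points within distance $d$, and we may choose the values of $h$ greedily.
\end{proof}

Let $t\geq2$ be the least integer with $t^{d-1}\geq\log_2n$, and identify the elements of $[n]$ with distinct binary strings of length $t^{d-1}$. We call the indices of these strings \emph{positions}. For $0\leq j\leq d-1$, cut the positions into consecutive intervals of length $t^j$, called \emph{$j$-blocks}. Thus each $(j+1)$-block is a union of $t$ of the $j$-blocks, and there is a single $(d-1)$-block.

Fix $0\leq j\leq d-2$, a $(j+1)$-block $I$, and $a\in[n]$. Partition the elements of $[n]$ that agree with $a$ in all positions before $I$ into the following classes, some of which may be empty.
\begin{itemize}
\item The class $P_{\astk}(a)$ consists of those that also agree with $a$ throughout $I$.
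\item For each $j$-block $J\subseteq I$ and each $\sigma\in\{0,1\}^J$, the class $P_{J,\sigma}(a)$ consists of those whose first disagreement with $a$ lies in $J$ and whose restriction to $J$ is $\sigma$.
\end{itemize}
There are $K_j=t2^{t^j}+1$ classes, and they depend on $a$ only through its positions up to the end of $I$. The \emph{profile} $\rho_{j,I}(y,a)\in\ZZ^{K_j}$ of an edge $(y,a)$ lists the sizes of the intersections of $y$ with these classes. Let $h_j$ be the map given by Lemma~\ref{lem:hash} for $K_j$ and $d$.

The color of $(y,a)$ consists of the parity of $|y|$, together with the values $h_j(\rho_{j,I}(y,a))$ for all $0\leq j\leq d-2$ and all $(j+1)$-blocks $I$. There are $t^{d-2-j}$ choices of $I$ for each $j$, so the logarithm of the number of colors is at most
\[\log2+\sum_{j=0}^{d-2}t^{d-2-j}\,d\log(2K_j+1)=O_d\Bigl(\sum_{j=0}^{d-2}t^{d-2-j}(t^j+\log t)\Bigr)=O_d(t^{d-2}\log t).\]
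Since $t=O((\log n)^{1/(d-1)})$, this is $O_d((\log n)^{1-1/d})$.

\subsection{Monochromatic patterns}
\begin{proof}[Proof of Theorem~\ref{thm:color}]
Let $Y$ be connected and monochromatic, and suppose that $A=A(Y)$ has at most $d$ elements. We may assume $|A|\geq2$. If two edges $(y,a)$ and $(y',a')$ of $Y$ share a vertex, then $|y|$ and $|y'|$ differ by at most $1$ and have the same parity, so they are equal. Hence $Y$ lies in one edge layer. As its vertices agree outside $A$, the set $A$ is flat.

We first choose a resolution. Call a position \emph{branching} if it is the first position at which some two elements of $A$ disagree. As we read the strings in $A$ from left to right, the number of distinct prefixes grows from $1$ to $|A|$, and it increases at each branching position. So there are at most $d-1$ branching positions. If $m_j$ is the number of $j$-blocks that contain one, then
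\[d-1\geq m_0\geq m_1\geq\dots\geq m_{d-1}=1.\]
This sequence has $d$ terms, so $m_j=m_{j+1}$ for some $j\leq d-2$. Fix such a $j$. Then the branching positions in any one $(j+1)$-block all lie in a single $j$-block.

Let $I_1,\dots,I_q$ be the $(j+1)$-blocks in order. Let $\cP_k$ be the partition of $A$ according to the restriction to $I_1\cup\dots\cup I_k$. Thus $\cP_0=\{A\}$, and $\cP_q$ consists of singletons. Suppose that $U\in\cP_{k-1}$ splits into parts $U_1,\dots,U_m\in\cP_k$ with $m\geq2$. We claim that this partition satisfies \eqref{eq:rigid}.

Let $J\subseteq I_k$ be the $j$-block containing all branching positions in $I_k$. Two elements of the same $U_r$ agree throughout $I_k$, while elements of different parts of $U$ first disagree in $J$. So the elements of $U_r$ have a common restriction $\sigma_r$ to $J$, and $\sigma_1,\dots,\sigma_m$ are distinct. Fix $s\in[m]$. The classes defined by $j$, $I_k$, and $a$ are the same for all $a\in U_s$, and they satisfy
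\begin{equation}\label{eq:classes}
P_{\astk}(a)\cap A=U_s,\qquad P_{J,\sigma_r}(a)\cap A=U_r\quad(r\neq s).
\end{equation}
Now let $(y,a),(y',a')\in Y$ with $a,a'\in U_s$. The sets $y$ and $y'$ agree outside $A$ and the classes are disjoint, so
\[\|\rho_{j,I_k}(y,a)-\rho_{j,I_k}(y',a')\|_1\leq|A|\leq d.\]
The two edges have the same color, so $h_j$ takes the same value on these profiles. By Lemma~\ref{lem:hash}, the profiles are equal. Using \eqref{eq:classes}, and again the fact that $y$ and $y'$ agree outside $A$, we get $|y\cap U_r|=|y'\cap U_r|$ for every $r$. This proves the claim.

Since $A$ is flat, the first part of Lemma~\ref{lem:refine} shows by induction on $k$ that every member of $\cP_k$ is flat. The members of $\cP_q$ are decomposable, so the second part shows by downward induction on $k$ that every member of $\cP_k$ is decomposable. In particular, $A$ is decomposable.
\end{proof}

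\subsection{From colorings to Tur\'an numbers}
\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Series-parallel patterns have a power saving by Theorem~\ref{thm:zhu}. Suppose that $Y\subseteq E(Q_d)$ is connected and not series-parallel; in particular $d\geq2$. Color $Q_n$ by Theorem~\ref{thm:color}, and suppose that $\psi(Y)$ is monochromatic for some embedding $\psi$. Then $\psi(Y)$ is decomposable. Applying $\psi$ and then deleting the coordinates that are constant on $\psi(Q_d)$ gives an automorphism of $Q_d$, and the image of $Y$ under this automorphism is decomposable. By Lemma~\ref{lem:network}, $Y$ is series-parallel, a contradiction. So no color class contains a copy of $Y$. The largest class gives the stated lower bound, which rules out a power saving.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Suppose that every component of $H$ is a subgraph of some $H(G,e)$ with $G$ series-parallel. By Theorem~\ref{thm:zhu}, each component has a power saving. In a subgraph of $Q_n$ we can embed the components one at a time, each time deleting the edges that meet the vertices already used. This deletes at most $v(H)n$ edges in total, so $H$ has a power saving.

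Suppose instead that some component $H_0$ is not such a subgraph. A copy of $H_0$ in $Q_n$ uses fewer than $v(H_0)$ directions, because every direction it uses appears in each of its spanning trees. Apply Theorem~\ref{thm:color} with $d=v(H)$. A monochromatic copy of $H_0$ would be decomposable, and so a subgraph of some $H(G,e)$ with $G$ series-parallel by Lemma~\ref{lem:network}. Hence every color class is $H$-free, and the largest one gives the lower bound.
\end{proof}

\section{Additional Results}\label{sec:add}
\subsection{Consequences of the classification}
Our proof gives a test for power savings that involves only the pattern.

\begin{cor}\label{cor:criterion}
For a connected edge pattern $Y$ contained in an edge layer, the following are equivalent: \textup{(a)} $Y$ has a power saving; \textup{(b)} $Y$ is series-parallel; \textup{(c)} $Y$ is decomposable.
\end{cor}
\begin{proof}
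Lemma~\ref{lem:network} gives (c)$\Rightarrow$(b), and Theorem~\ref{thm:zhu} gives (b)$\Rightarrow$(a). Assume (a). For large $n$, the largest color class in Theorem~\ref{thm:color} contains some $\psi(Y)$. This copy is decomposable, and so lies in an edge layer. Two edges of an edge layer that share a vertex either both go up or both go down from it. Hence $\psi$ reflects both or neither of the directions of any two adjacent edges of $Y$, and by connectivity it reflects all or none of $A(Y)$. Reflecting all of $A(Y)$ replaces $|y\cap W|$ by $|W|-1-|y\cap W|$ for each edge with direction in $W$, so it preserves flatness. Thus $Y$ is decomposable.
\end{proof}

For the pattern $Y_9$ from the introduction, no set of four directions is flat. The only flat pairs are $\{1,2\}$ and $\{4,5\}$, and their complements are not flat. So $Y_9$ is not decomposable.

Since our lower bounds come from colorings, we also obtain a Ramsey version of Theorem~\ref{thm:graph}. Let $R(H,k)$ be the least $n$ such that every $k$-coloring of $E(Q_n)$ contains a monochromatic $H$, or $\infty$ if there is no such $n$. The graphs for which this is finite for all $k$ were determined in \cite{ARSV}.

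\begin{cor}
If $H$ has a power saving, then $R(H,k)=k^{O(1)}$. Otherwise, there is $c>0$ such that $R(H,k)\geq\exp\bigl(c(\log k)^{1+1/(v(H)-1)}\bigr)$ for all large $k$.
\end{cor}
\begin{proof}
For the first claim, consider the largest color class. For the second, the proof of Theorem~\ref{thm:graph} avoids $H$ with at most $k$ colors whenever $C(\log n)^{1-1/v(H)}\leq\log k$.
\end{proof}

Finally, let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers.

\begin{cor}
The largest number of vertices in a connected pattern $Y\subseteq E(Q_d)$ with a power saving is $F_{d+2}$.
\end{cor}
\begin{proof}
The graph $H(G,e)$ has at most $|X(G)|$ vertices. It is shown in \cite[Section~4.4]{Zhu} that a connected series-parallel $G$ with $d+1$ edges has $|X(G)|\leq F_{d+2}$, and that for a suitable such $G$ the graph $H(G,e)$ is connected and has exactly $F_{d+2}$ vertices. Now apply Theorem~\ref{thm:edge}.
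\end{proof}

\subsection{Vertex patterns}
Suppose that $G$ is connected and has a $K_4$ minor. Enlarge the four branch sets so that they cover $V(G)$, and let $B$ be a union of spanning trees of the branch sets. Adding $B$ to a spanning tree of the minor gives a spanning tree of $G$. Therefore $X(G)$ contains a copy of $X(K_4)$. If $e$ is one of the six edges of the minor, then in the same way $Y(G,e)$ contains a copy of $Y(K_4,e)$.

\begin{proof}[Proof of Theorem~\ref{thm:k4v}]
It suffices to color $V(Q_n)$ with $6L$ colors, where $L=\lceil\log_2n\rceil$, so that no copy of $X(K_4)$ is monochromatic. Identify the elements of $[n]$ with distinct binary strings of length $L$. For $a\neq b$, let $\ell(a,b)\in\{0,\dots,L-1\}$ be the length of their longest common prefix. Color a vertex $x$ by
\[|x|\bmod 3\qquad\text{and}\qquad g(x)=\sum_{\{a,b\}\subseteq x}\ell(a,b)\bmod 2L.\]

Suppose that $\psi(X(K_4))$ is monochromatic. Any two edges $a,b$ of $K_4$ lie on a common cycle, so some two spanning trees differ by exchanging $a$ for $b$. If $\psi$ reflected exactly one of $a$ and $b$, the images of these trees would differ in size by $2$. Hence $\psi$ reflects all six coordinates or none. As $K_4$ is self-dual, the complements of its spanning trees are again the spanning trees of a $K_4$. So in either case we can identify six elements of $[n]$ with the edges of $K_4$ in such a way that the copy is $\{z\cup T:T\in X(K_4)\}$, for a set $z$ avoiding these six elements.

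Let the vertices of $K_4$ be $1,2,3,4$, and write $p,p',q,q'$ for the edges $13,23,14,24$. We get a spanning tree by taking the edge $12$, one of $p,p'$, and one of $q,q'$. The alternating sum of $g$ over the four corresponding vertices gives
\[\ell(p,q)+\ell(p',q')\equiv\ell(p,q')+\ell(p',q)\pmod{2L}.\]
Both sides lie in $[0,2L-2]$, so they are equal. We also get a spanning tree by taking $34$, one of $p,q$, and one of $p',q'$, and this gives $\ell(p,p')+\ell(q,q')=\ell(p,q')+\ell(p',q)$. Thus all three ways of splitting $\{p,p',q,q'\}$ into two pairs have the same sum.

This is impossible for four distinct binary strings. Name them $a,b,c,c'$ with $\ell(a,b)$ as large as possible. A third string sharing the longest common prefix of $a$ and $b$ would agree with one of them in the next position too. So $\ell(a,c)$ and $\ell(a,c')=\ell(b,c')$ are both smaller than $\ell(a,b)$. Since $\ell(c,c')\geq\min(\ell(a,c),\ell(a,c'))$, we obtain
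\[\ell(a,b)+\ell(c,c')>\ell(a,c)+\ell(a,c')=\ell(a,c)+\ell(b,c'),\]
a contradiction. The last sentence of the theorem now follows from Theorem~\ref{thm:zhu}.
\end{proof}

\begin{rmk}
A matroid with no $U_{2,4}$ or $M(K_4)$ minor is the cycle matroid of a series-parallel multigraph (see \cite{Oxley}). The bases of $U_{2,4}$ form the middle layer of $Q_4$, which is not degenerate \cite{EIL}. So the set of bases of an arbitrary matroid has a power saving if and only if the matroid is of this kind.
\end{rmk}

\subsection{Edge patterns of positive density}
\begin{proof}[Proof of Theorem~\ref{thm:k4e}]
We first recall why $G$ has a $K_4$ minor using $e$. Let $K\subseteq G$ be a subdivision of $K_4$. If $e\in E(K)$, we are done. Otherwise, by $2$-connectivity, some path $P$ through $e$ meets $K$ exactly in its two distinct ends. We can contract $K$ to $K_4$ so that these ends remain distinct: if they lie on a common subdivided edge, keep an edge between them, and otherwise one of them is interior to a subdivided edge and can be sent to either end of it. Now contract $P$ to $e$ and delete the edge parallel to $e$.

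It therefore suffices to show that Conder's coloring \cite{Conder}, which gives $(y,a)$ the color
\[\sum_{i\in y}\sgn(a-i)\bmod3,\]
has no monochromatic copy of $Y(K_4,e)$. Suppose that $\psi(Y(K_4,e))$ is one. Identify the five edges other than $e$ with the corresponding elements of $[n]$. Put $\tau_i=-1$ if $\psi$ reflects $i$, and $\tau_i=1$ otherwise. Up to an additive constant depending only on $a$, the image of $(S,a)$ has color $\sum_{i\in S}w_i$, where $w_i=\tau_i\sgn(a-i)$.

Let $a$ be any of the four edges adjacent to $e$, and name the vertices of $K_4$ so that $e=12$ and $a=13$. Then $(S,a)\in Y(K_4,e)$ for each of
\[S=\{23,14\},\quad\{23,24\},\quad\{23,34\},\quad\{24,34\}.\]
These four edges have the same color, so $w_{14}\equiv w_{24}\equiv w_{34}\equiv w_{23}\pmod3$. That is, $\tau_i\sgn(a-i)$ is the same for all $i\neq a$.

Now take three edges adjacent to $e$, with $a_1<a_2<a_3$ in the order of $[n]$. The choice $a=a_1$ gives $\tau_{a_2}=\tau_{a_3}$, the choice $a=a_3$ gives $\tau_{a_1}=\tau_{a_2}$, and the choice $a=a_2$ gives $\tau_{a_1}=-\tau_{a_3}$. This is a contradiction.
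\end{proof}

Restricting the coloring to one edge layer shows that every edge layer has a subset of density at least $1/3$ with no copy of $Y(K_4,e)$. In the notation of \cite[Section~4.5]{Zhu}, the pattern $Y_{18}$ is not $\ell$-degenerate.

\section{Concluding Remarks}\label{sec:conc}
\subsection{Degeneracy without a power saving}
By Theorem~\ref{thm:graph}, Zhu's graphs give all degenerate graphs if and only if the following question has a positive answer.

\begin{ques}
Does every degenerate graph have a power saving?
\end{ques}

One cannot prove this just by reducing the number of colors in Theorem~\ref{thm:color} to a constant. Indeed, $C_{10}$ has no power saving, yet it appears in every coloring of a large cube with boundedly many colors \cite{ARSV}. In that case the logarithmic loss in \cite{AMW} was removed by linear algebra \cite{GM}, and we do not know whether something similar can be done in general. Two small test cases are $Y_9$ and $X(K_4)$. We have shown that neither has a power saving, but we do not know whether either is degenerate.

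\subsection{Connectivity}
For a vertex pattern $X\subseteq V(Q_d)$, let $X\astk\subseteq E(Q_{d+1})$ consist of the edges $(x,d+1)$ with $x\in X$. Every copy of $X\astk$ uses a single direction, so $\ex(Q_n,X\astk)=n\ex(Q_{n-1},X)$. Removing the connectivity hypothesis from Theorem~\ref{thm:edge} would therefore also classify the vertex patterns with a power saving, of which Theorem~\ref{thm:k4v} treats a special case.

\begin{ques}
Is every vertex pattern with a power saving contained, up to an automorphism of the cube, in $X(G)$ for some series-parallel $G$?
\end{ques}

\end{document}
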